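# The Sharp Pole-Free Strip and Reflectionless Limits of Non-Singular Monodromy-Free Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rational monodromy-free potentials of quadratic growth that are non-singular on the real line. They are built from Wronskians of Hermite polynomials and include the potentials of generalized Hermite polynomials. If all degrees in the Wronskian are at most $N$, we prove that the poles stay at distance at least $(\pi/2-o(1))/\sqrt{2N}$ from the real line, and that the potential differs from the harmonic one by at most $(2+o(1))N$ on that line. Both estimates are uniform in the choice of degrees, and both constants are optimal. They follow from a complete description of the local scaling limits of these potentials, which form exactly the Marchenko class of reflectionless potentials. We also give explicit bounds valid for every $N$, and a pole-free region for transcendental SUSY partners of the oscillator.

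*2020 Mathematics Subject Classification:* 33C45; 34L40; 34M55; 30C15; 81Q60

## 1 Introduction

Darboux dressing of the harmonic oscillator links rational solutions of the Painlevé IV equation, exceptional orthogonal polynomials [9] and one-dimensional SUSY quantum mechanics. For a set $K=\{k_1<\dots<k_n\}$ of non-negative integers it produces the potential

$$u_K(z)=z^2+2n-2\frac{d^2}{dz^2}\ln W_K(z),\qquad W_K=\mathcal W(H_{k_1},\dots,H_{k_n}),\tag{1.1}$$

where $\mathcal W$ is the Wronskian and $H_k$ are the Hermite polynomials. For $K=\{m,\dots,m+n-1\}$, $W_K$ is proportional to the generalized Hermite polynomial $H_{m,n}$.

V.Yu. Novokshenov [19] showed that the potential of $H_{m,n}$ is non-singular on the real line for even $n$, found its spectrum, and discussed the range of its oscillations. For general $K$, non-singularity is decided by the criterion of M.G. Krein [13] and V.E. Adler [1]. These statements are qualitative. They do not say how close the poles come to the real line, or how deep the resulting wells are.

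Quantitative results are known for special families. G. Felder, A. Hemery and A. Veselov [7] treated $W_{\{k,k+j\}}$ for fixed $j$ and large $k$. D. Masoero and P. Roffelsen located the zeros of $H_{m,n}$ when one index is bounded [17], and in the bulk when $m/n$ is fixed [18]. Large-degree asymptotics of the related Painlevé IV solutions were found by R. Buckingham [4] and by Buckingham and P. Miller [5]. For general $K$, real zeros were counted under a non-degeneracy assumption in [8], and upper bounds for real and imaginary zeros were given in [10]. We know of no earlier lower bound for the distance from the poles to the real line that covers all non-singular potentials (1.1).

Here we find the optimal bound. Let $\mathcal K_N$ be the family of sets $K\subset\{0,\dots,N\}$ that are unions of disjoint pairs $\{j,j+1\}$ and have non-constant $W_K$. Up to additive constants, these sets give all non-singular potentials (1.1) other than the oscillator. Let $d(K)$ be the distance from the zeros of $W_K$ to $\mathbb R$. We prove (Corollary 4.4) that

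$$\lim_{N\to\infty}\sqrt{2N}\min_{K\in\mathcal K_N}d(K)=\frac\pi2,\qquad \lim_{N\to\infty}\frac1{2N}\max_{K\in\mathcal K_N}\sup_{x\in\mathbb R}|u_K(x)-x^2|=1.\tag{1.2}$$

No regularity is imposed on $K$, and the number of spectral gaps may be of order $N$. Both formulas come from our main result, Theorem 4.3. It states that the limits of $u_K-z^2$ on the scale $(2N)^{-1/2}$, around arbitrary real points, are exactly the reflectionless potentials of V.A. Marchenko [16], up to normalization.

In Section 2 we write the Wronskians as Laplace transforms of positive measures. In Section 3 this gives the explicit bound $d(K)>\pi/(2\sqrt{6N})$ and a localization estimate. The sharp constant is obtained in Section 4 with the help of a ladder operator.

## 2 Monodromy-free potentials and SUSY partners of the oscillator

A potential is *monodromy-free* if all solutions of $-\psi''+u\psi=E\psi$ are meromorphic for all $E$. We start from the known classification.

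**Theorem 2.1** ([1, 13, 20]). *A rational potential with $u=z^2+O(1)$ at infinity is monodromy-free if and only if $u=u_K+\mathrm{const}$ for some $K$. The polynomial $W_K$ has no real zeros if and only if $\prod_{j\in K}(k-j)\ge0$ for all integers $k\ge0$.*

Such a set is an initial segment followed by disjoint pairs. Removing the initial segment and shifting the remaining indices down changes $u_K$ by a constant. It is therefore enough to consider $K\in\mathcal K_N$. We put

$$n=|K|,\qquad m=N+1-n,$$

so that $n$ is even, $n\ge2$ and $1\le m\le N-1$. For $H_{m,n}$ and $N=m+n-1$ this agrees with the usual notation.

Let $L_0=-\partial^2+x^2$ and $L=-\partial^2+u_K$. Let $\psi_k$ be the normalized Hermite functions, with eigenvalues $E_k=2k+1$. Denote by $A$ the monic differential operator of order $n$ that annihilates $\psi_j$, $j\in K$. By the Darboux–Crum theory [1, 6, 13],

$$LA=AL_0,\qquad A^*A=P(L_0),\qquad P(E)=\prod_{j\in K}(E-E_j).$$

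The functions $\Psi_k=P(E_k)^{-1/2}A\psi_k$, $k\notin K$, form an orthonormal eigenbasis of $L$. Both $A$ and $A^*$ multiply the Wronskian of two solutions of energy $E$ by $P(E)$. The operator $A$ commutes with $x\mapsto-x$, so $\Psi_k$ has parity $(-1)^k$.

The next lemma is a classical inequality for characteristic functions, usually attributed to G.N. Sakovich (see [22]).

**Lemma 2.2.** *Let $\tau(z)=\int e^{z\xi}d\mu(\xi)$ converge for all $z$, where $\mu\ne0$ is a positive measure, and let $v=(\ln\tau)''$. Then $v\ge0$ on $\mathbb R$, $|\tau(x+iy)|\le\tau(x)$, and*

$$|\tau(x+iy)|\ge\tau(x)\cos\big(y\sqrt{v(x)}\big)\qquad\text{if}\quad |y|\sqrt{v(x)}\le\pi/2.$$

*Proof.* Under the probability measure $e^{x\xi}d\mu/\tau(x)$, the variable $\xi$ has mean $s=\tau'(x)/\tau(x)$ and variance $v(x)$. The first two claims follow at once. For $0<\alpha\le\pi/2$, the function $\cos t+\frac{\sin\alpha}{2\alpha}t^2$ attains its minimum over $\mathbb R$ at $t=\pm\alpha$. Put $t=y(\xi-s)$ and $\alpha=|y|\sqrt{v(x)}$, and take expectations. This gives $\mathbb E\cos y(\xi-s)\ge\cos\alpha$. The case $\alpha=0$ is trivial. ∎

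Now fix real numbers $-1<\nu_1<\dots<\nu_m$ and $c_1,\dots,c_m>0$, and set

$$F_j(z)=\int_{\mathbb R}g_j(t)e^{-t^2+2zt}dt,\qquad g_j(t)=\begin{cases}t^{\nu_j},&t>0,\\(-1)^{j-1}c_j|t|^{\nu_j},&t<0.\end{cases}$$

Integration by parts gives $F_j''-2zF_j'=2(\nu_j+1)F_j$. Hence $\varphi_j=e^{-z^2/2}F_j$ solves $L_0\varphi_j=-(2\nu_j+1)\varphi_j$. Dressing by these functions gives

$$\tilde u=z^2-2\big(\ln\mathcal W(\varphi_1,\dots,\varphi_m)\big)''=z^2+2m-2v,\qquad v=(\ln\tau)'',\quad\tau=\mathcal W(F_1,\dots,F_m).\tag{2.1}$$

These are the non-singular SUSY partners of D. Bermúdez and D.J. Fernández C. [2], which are also used in [19, Section 4].

**Theorem 2.3.** *The function $\tau$ is the Laplace transform of a positive measure, and*

$$0\le v(x)\le x^2+2m+2\nu_m,\qquad x\in\mathbb R.$$

*The potential $\tilde u$ has no poles in the region $|y|<\frac\pi2(x^2+2m+2\nu_m)^{-1/2}$, where $z=x+iy$.*

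*Proof.* By Andréief's identity,

$$\tau(z)=2^{m(m-1)/2}\int_{t_1<\dots<t_m}\prod_{i<j}(t_j-t_i)\,\det[g_j(t_i)]\,e^{-|t|^2+z\xi}\,dt,\qquad\xi=2\sum_it_i.\tag{2.2}$$

We show that the determinant is positive when all $t_i\neq0$.

By Descartes' rule, the number of non-zero real roots of a non-trivial combination $\sum a_jg_j$ is at most the total number of sign changes in the sequences $(a_j)$ and $((-1)^ja_j)$. This total is at most $m-1$. So the determinant does not vanish at distinct non-zero points. The same argument applies to $g_2,\dots,g_m$.

As $t_i\to0$ from either side, the determinant divided by $g_1(t_i)>0$ tends to the same non-zero cofactor. Its sign therefore does not change when a point crosses the origin. When all $t_i>0$ it is a generalized Vandermonde determinant, which is positive.

Let $\tau_-$ and $v_-$ correspond to the first $m-1$ functions, with $\tau_-=1$ if $m=1$. Then $v_-\ge0$. By Crum's formula, $\varphi=e^{-z^2/2}\tau/\tau_-$ solves the Schrödinger equation with potential $z^2+2m-2-2v_-$ and energy $-(2\nu_m+1)$. The Riccati equation for $f=\varphi'/\varphi$ reads

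$$v+v_-+f^2=z^2+2m+2\nu_m.\tag{2.3}$$

This bounds $v$ on $\mathbb R$, and Lemma 2.2 gives the last claim. ∎

For $H_{m,n}$, formula (2.2) reduces to the known random matrix average of a power of the characteristic polynomial [3, 7].

## 3 Non-singular potentials near the real line

We apply Theorem 2.3 to $K\in\mathcal K_N$. Let $\nu_1<\dots<\nu_m\le N$ be the numbers $N-k$, where $k\in\{0,\dots,N\}\setminus K$. Each such $k$ has an even number of elements of $K$ above it, so $\nu_j\equiv j-1\pmod 2$. Taking $c_j=1$ gives $g_j(t)=t^{\nu_j}$ and $F_j=\mathrm{const}\cdot e^{z^2}H_{\nu_j}(iz)$.

The duality for conjugate partitions [7, Section 2] says that $W_K(z)$ is proportional to $\mathcal W(H_{\nu_1}(iz),\dots,H_{\nu_m}(iz))$. Consequently

$$\tau=\mathrm{const}\cdot e^{mz^2}W_K,\qquad u_K=\tilde u+2(N+1)=z^2+2n+4m-2v.\tag{3.1}$$

**Theorem 3.1.** *For $K\in\mathcal K_N$ and real $x$,*

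$$0\le v(x)\le4N+2m+1<6N,\qquad|u_K(x)-x^2|\le8N,\qquad d(K)\ge\frac{\pi}{2\sqrt{4N+2m+1}}.\tag{3.2}$$

*Moreover, if $x^2\ge2N+1$, then*

$$0\le u_K(x)-x^2-2n\le\frac{4m(N+1)}{x^2+N+1}.\tag{3.3}$$

*Proof.* We begin with (3.3). By parity, assume $x\ge\sqrt{2N+1}$. On this half-line $H_k>0$ for all $k\le N$.

We claim that $W_I>0$ there for every $I\subset\{0,\dots,N\}$. Use induction on $|I|$, and let $j<k$ be the two largest elements of $I$. Dress $\psi_j$ and $\psi_k$ by the other elements of $I$. By the induction hypothesis, this gives positive decaying solutions $\chi_j,\chi_k$ of one Schrödinger equation, with energies $E_j,E_k$. Then $W_I$ has the sign of

$$\mathcal W(\chi_j,\chi_k)=(E_k-E_j)\int_x^\infty\chi_j\chi_k\,dt>0.$$

The relation $H_k'=2kH_{k-1}$ and Jacobi's Wronskian identity give

$$(\ln W_K)'=\sum_k2k\frac{W_{(K\setminus\{k\})\cup\{k-1\}}}{W_K}\ge0,\qquad(\ln W_K)''=-\sum_k2k\frac{W_{K\setminus\{k\}}W_{K\cup\{k-1\}}}{W_K^2}\le0.$$

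The sums run over $k\in K$ with $k\ge1$ and $k-1\notin K$. Thus $v\le2m$, which is the lower bound in (3.3). Also $s:=\tau'/\tau\ge2mx$.

For the upper bound we use the Cramér–Rao argument. Extend the integrand of (2.2), with $z=x$, symmetrically to $\mathbb R^m$, and normalize it to a probability density. Its polynomial factor is homogeneous. If $\gamma$ denotes its degree plus $m$, then

$$\gamma=\sum_j\nu_j+\frac{m(m+1)}2\le m(N+1).$$

Put $D=2|t|^2-x\xi-\gamma$. Integration by parts gives $\mathbb E(t\cdot\nabla h)=\mathbb E(hD)$ for every polynomial $h$. The choices $h=1,\xi,D$ yield

$$\mathbb ED=0,\qquad\mathbb E(\xi D)=s,\qquad\mathbb ED^2=2\gamma+xs.$$

By the Cauchy–Schwarz inequality and $s\ge 2mx$,

$$v\ge\frac{s^2}{2\gamma+xs}\ge\frac{2mx^2}{x^2+N+1}.$$

Together with (3.1), this proves (3.3).

For $x^2\le2N+1$, Theorem 2.3 gives $v\le4N+2m+1$. For the remaining $x$ we have shown that $v\le2m$. Now (3.2) follows from (3.1) and Lemma 2.2. ∎

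To reach the sharp constant we need to know where the eigenfunctions of $L$ are concentrated. The next lemma places their tails between those of two oscillators. Let $N'$ be the even number among $N+1$ and $N+2$.

**Lemma 3.2.** *There is an absolute constant $p$ such that, for all $K\in\mathcal K_N$ and $b>0$,*

$$\int_b^\infty\Psi_k^2\le N^p\int_b^\infty\psi_k^2\quad(k\notin K),\qquad\qquad\int_b^\infty\psi_{k-N'}^2\le N^p\int_b^\infty\Psi_k^2\quad(k\ge N').$$

*Proof.* Let $(L^{(1)},L^{(2)})$ be either $(L_0,L)$ or $(L,L_0+2N')$. Every eigenvalue $E_j$ of $L^{(2)}$ is an eigenvalue of $L^{(1)}$. The normalized eigenfunctions $e_j^{(1)},e_j^{(2)}$ both have parity $(-1)^j$. Define $\beta_j$ by

$$\big(e_j^{(2)},\,e_j^{(2)\prime}\big)(0)=\beta_j\big(e_j^{(1)},\,e_j^{(1)\prime}\big)(0).$$

Fix $k$. Let $\phi^{(i)}(x,E)$ be the solutions of parity $(-1)^k$, with Cauchy data $(1,0)$ or $(0,1)$ at the origin. They are related by a transformation operator [15, Chapter 1],

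$$\phi^{(1)}(x,E)=\phi^{(2)}(x,E)+\int_0^xG(x,t)\phi^{(2)}(t,E)\,dt,$$

where $G$ is continuous and independent of $E$.

Let $f$ be the restriction of $e_k^{(1)}$ to $[-b,b]$. Apply the adjoint transformation operator to $f$ on $[0,b]$ and extend by parity. This gives $g\in L^2$, supported in $[-b,b]$, such that $\langle g,e_j^{(2)}\rangle=\beta_j\langle f,e_j^{(1)}\rangle$ for all levels $j$ of $L^{(2)}$. Parseval's identity for $g-\beta_ke_k^{(2)}$ then gives

$$|\beta_k|\,\|e_k^{(2)}\|_{L^2(|x|>b)}\le\|g-\beta_ke_k^{(2)}\|\le\sup_j|\beta_j|\;\|e_k^{(1)}\|_{L^2(|x|>b)}.$$

It remains to bound $|\beta_j|^{\pm1}$ by a power of $N$.

Consider the first pair. On solutions of energy $E$, the operator $A$ acts on Cauchy data at the origin by a matrix that is polynomial in $E$. By parity this matrix is diagonal, and both diagonal entries have leading term $(-E)^{n/2}$. The first entry vanishes at $E_i$ for the $n/2$ even $i\in K$, and the second at $E_i$ for the $n/2$ odd $i\in K$. This determines both entries.

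It follows that $\beta_j^2$ is a product over the pairs in $K$ of factors $(1+1/\delta)^{\pm1}$, where $\delta\ge1$ is the distance from $j$ to the pair. Each value of $\delta$ occurs at most once on each side of $j$. Hence $|\beta_j|^{\pm1}\le n/2+1$.

For the second pair, combine this bound with the standard estimates $\psi_j(0)^2\asymp(j+1)^{-1/2}$ for even $j$ and $\psi_j'(0)^2\asymp(j+1)^{1/2}$ for odd $j$. Since $1\le(j+1)/(j-N'+1)\le N'+1$, the required bound follows. ∎

## 4 Ladder operator and reflectionless limits

Let $q$ be a real bounded continuous potential. For non-real $\lambda$, let $\mu_\pm(\lambda)$ be the logarithmic derivatives at $0$ of the solutions of $-y''+qy=\lambda y$ that are square integrable at $\pm\infty$. The potential is *reflectionless* on an interval if $\mu_+(\lambda+i0)=\overline{\mu_-(\lambda+i0)}$ almost everywhere on it.

The *Marchenko class* $\mathcal M$ consists of the potentials that are reflectionless on $(0,\infty)$ and have spectrum in $[-1,\infty)$. It contains the multi-solitons

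$$q=-2(\ln\theta)'',\qquad\theta=\mathcal W\big(c_je^{\kappa_jz}+(-1)^{j-1}e^{-\kappa_jz}\big)_{j=1}^l,\qquad0<\kappa_1<\dots<\kappa_l<1,\quad c_j>0.\tag{4.1}$$

**Theorem 4.1** ([16]; see also [11, 12]). *The class $\mathcal M$ is the closure of the set (4.1) under locally uniform convergence on $\mathbb R$.*

Marchenko parametrized this closure by the measures $\sigma$ with $\int d\sigma(t)/(1-t^2)\le1$. By [11, Theorem 4.1], the same measures parametrize the class defined by the spectral conditions. Analyticity is stated there for $|\operatorname{Im}z|<1$. We need it in the strip

$$\Omega=\{z:|\operatorname{Im}z|<\pi/2\}.$$

**Lemma 4.2.** *Every $q\in\mathcal M$ satisfies $-2\le q\le0$ on $\mathbb R$ and extends holomorphically to $\Omega$. The multi-solitons are dense in $\mathcal M$ for locally uniform convergence in $\Omega$.*

*Proof.* Expanding $\theta$ by columns gives a sum of real exponentials with positive coefficients. The argument leading to (2.3) now gives $v+v_-+f^2=\kappa_l^2$ for $v=(\ln\theta)''$. So $0\le v\le1$, which is the known bound on $q$.

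Multiply $\theta$ by $e^{\alpha z+\beta}$ so that $\theta(0)=1$ and $\theta'(0)=0$. Then $1\le\theta(x)\le e^{x^2/2}$. By Lemma 2.2, $\cos y\le|\theta(x+iy)|\le e^{x^2/2}$ in $\Omega$. The multi-solitons are therefore locally uniformly bounded in $\Omega$. Apply Theorem 4.1 and Vitali's theorem. ∎

Put $\rho=2N$. For $K\in\mathcal K_N$ and $a\in\mathbb R$, define

$$q_{K,a}(z)=\frac{u_K(\zeta)-\zeta^2}{\rho}-1,\qquad\zeta=a+\frac z{\sqrt\rho}.$$

**Theorem 4.3.**

*(a) Let $N\to\infty$ along any sequence, and let $K_N\in\mathcal K_N$ and $a_N\in\mathbb R$ be arbitrary. Then a subsequence of $q_{K_N,a_N}$ converges locally uniformly in $\Omega$ to an element of $\mathcal M$. In particular, the poles leave every compact subset of $\Omega$.*

*(b) Every $q\in\mathcal M$ is the locally uniform limit in $\Omega$ of $q_{K_N,a_N}$ as $N\to\infty$, for suitable $K_N\in\mathcal K_N$ and $a_N\in\mathbb R$.*

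*Proof of (a).* We write $a=a_N$ and pass to subsequences freely. Constants $c,C>0$ do not depend on $N$. By parity we may assume that $a\ge0$ and $a/\sqrt\rho\to X\in[0,\infty]$.

**Step 1. Compactness.** Let $T_N(z)$ be $\tau(a+z/\sqrt\rho)$ multiplied by $e^{\alpha z+\beta}$, so that $T_N(0)=1$ and $T_N'(0)=0$. By (3.2), $0\le(\ln T_N)''\le3$ on $\mathbb R$. Hence $T_N\ge1$ on $\mathbb R$, and $|T_N(x+iy)|\le e^{3x^2/2}$ by Lemma 2.2. So $T_N$ converges to an entire function $T$ without real zeros.

By (3.1), $q_{K_N,a}$ converges away from the zeros of $T$ to $q=\mathrm{const}-2(\ln T)''$. This function is bounded on $\mathbb R$, and every zero of $T$ is a pole of it. By Lemma 4.2, it suffices to prove that $q|_{\mathbb R}\in\mathcal M$.

If $X=\infty$, then (3.3) shows that $q$ is a constant in $[-1,0]$, and such constants belong to $\mathcal M$. Assume from now on that $X<\infty$. The potentials $\rho^{-1}u_K(a+z/\sqrt\rho)$ converge locally uniformly on $\mathbb R$ to

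$$V=q+1+X^2.$$

We must show that $-\partial^2+V\ge X^2$, and that $V$ is reflectionless on $(X^2+1,\infty)$.

**Step 2. The bottom of the spectrum.** For $X=0$ the bound follows from $L>0$. Otherwise take $0<X_1<X_2<X$ and put $b=X_2\sqrt\rho$.

If $E_k\le X_1^2\rho$, then $\psi_k''\ge c\rho\,\psi_k$ for $x\ge\frac12(X_1+X_2)\sqrt\rho$. Since $\psi_k$ decays and $|\psi_k|\le1$, we get $\int_b^\infty\psi_k^2\le Ce^{-cN}$. By Lemma 3.2, the sum of $\int_b^\infty\Psi_k^2$ over these levels tends to zero. Therefore

$$\langle f,Lf\rangle\ge(1-o(1))X_1^2\rho\,\|f\|^2,\qquad f\in C_c^\infty(b,\infty).$$

Apply this to $f(x)=h(\sqrt\rho(x-a))$ with a fixed $h\in C_c^\infty(\mathbb R)$. Letting $N\to\infty$ and then $X_1\to X$ gives $-\partial^2+V\ge X^2$.

**Step 3. Cauchy data of the high eigenfunctions.** Put $w_k=(\Psi_k(a),\Psi_k'(a)/\sqrt\rho)^{\mathsf T}$. We claim that, for each compact interval $J\subset(X^2+1,\infty)$ and large $N$,

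$$N^{-C}\le|w_k|\le N^C\qquad\text{whenever }E_k/\rho\in J.\tag{4.2}$$

Let $b=a+\rho^{-1/2}$. On $[a,b]$ the rescaled equation has bounded coefficients. So $|(\Psi_k,\Psi_k'/\sqrt\rho)|\asymp|w_k|$ there, and $\int_a^b\Psi_k^2\asymp\rho^{-1/2}|w_k|^2$. This gives the upper bound.

Choose a smooth function $0\le\chi\le1$ that equals $0$ for $x\le a$ and $1$ for $x\ge b$, with $|\chi'|^2+|\chi''|\le C\rho$. Then $\|(L-E_k)\chi\Psi_k\|\le C\rho^{3/4}|w_k|$. The eigenvalues of $L$ are at least $2$ apart, so

$$\|\chi\Psi_k-\omega\Psi_k\|\le C\rho^{3/4}|w_k|,\qquad\omega=\int\chi\Psi_k^2.$$

On the negative half-line $\chi=0$, and $\Psi_k$ has half of its mass there. Hence

$$\int_b^\infty\Psi_k^2\le\omega\le C\rho^{3/4}|w_k|.$$

On the other hand, $j=k-N'$ satisfies $j\ge cN$ and $b^2\le(1-c)(2j+1)$. By the Plancherel–Rotach asymptotics [21], $\int_b^\infty\psi_j^2\ge c$. The second inequality of Lemma 3.2 now gives the lower bound in (4.2).

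**Step 4. The limit of the ladder operator.** We use the standard ladder operator of the dressed oscillator (see [2]),

$$B=A(x-\partial)A^*,\qquad LB=B(L+2).$$

It maps solutions of energy $E$ to solutions of energy $E+2$. It multiplies their Wronskians by $R(E)=P(E)(E+1)P(E+2)$.

Let $M_N(x,\lambda)$ be the matrix by which $R(E)^{-1/2}B$ acts on the Cauchy data $(y,y'/\sqrt\rho)$ at $x$, where $E=\rho\lambda$. We take the square root positive for real $E>2N+1$. This matrix is holomorphic for $\operatorname{Re}\lambda>1+1/\rho$, is real for real $\lambda$, and has determinant $1$. Since $(x-\partial)\psi_k=\sqrt{E_k+1}\,\psi_{k+1}$,

$$w_{k+1}=M_N(a,E_k/\rho)\,w_k,\qquad k>N.\tag{4.3}$$

We show that the matrices $M_N(a,\cdot)$ form a normal family. For $\eta=\operatorname{Im}\lambda>0$, let $y_\pm$ be the solutions of $Ly=\rho\lambda y$ that decay at $\pm\infty$. Put $\mu_\pm^N(x,\lambda)=y_\pm'/(\sqrt\rho\,y_\pm)$. Green's formula gives

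$$\pm\operatorname{Im}\mu_\pm^N=\eta\int_0^\infty\left|\frac{y_\pm(x\pm t/\sqrt\rho)}{y_\pm(x)}\right|^2dt.$$

Let $0\le x\le a$ and $|\lambda|\ge1/2$, and keep only $0\le t\le|\lambda|^{-1/2}$ in the integral. By (3.2), $u_K/\rho$ is bounded on this range. We obtain, with $c$ independent of $x$ and $\lambda$,

$$\pm\operatorname{Im}\mu_\pm^N\ge c\,\eta|\lambda|^{-1/2}\big(1+|\mu_\pm^N|^2/|\lambda|\big).$$

Using also Cauchy's estimate, for $|\lambda|\ge1$ we get

$$\pm\operatorname{Im}\mu_\pm^N\ge\frac{c\eta}{|\lambda|^{1/2}},\qquad|\mu_\pm^N|\le\frac{C|\lambda|^{3/2}}\eta,\qquad|\partial_\lambda\mu_\pm^N|\le\frac{C|\lambda|^{3/2}}{\eta^2}.\tag{4.4}$$

The operator $B$ has rational coefficients, so it preserves Gaussian decay at each end. With $\lambda^+=\lambda+2/\rho$, this means that

$$M_N(x,\lambda)\binom1{\mu_\pm^N(x,\lambda)}=r_\pm^N(x,\lambda)\binom1{\mu_\pm^N(x,\lambda^+)},\qquad r_\pm^N=\frac{By_\pm}{R^{1/2}y_\pm}.\tag{4.5}$$

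Differentiating the last formula gives

$$\partial_x\ln r_\pm^N=\sqrt\rho\,\big[\mu_\pm^N(x,\lambda^+)-\mu_\pm^N(x,\lambda)\big].$$

Since $a\le C\sqrt\rho$, estimate (4.4) yields

$$\left|\ln\frac{r_\pm^N(a,\lambda)}{r_\pm^N(0,\lambda)}\right|\le\frac{C|\lambda|^{3/2}}{\eta^2}.\tag{4.6}$$

At $x=0$, parity gives $\mu_-^N=-\mu_+^N$ and $r_-^N=-r_+^N$. Taking determinants in (4.5), we find

$$r_\pm^N(0,\lambda)^2=-\frac{\mu_+^N(0,\lambda)}{\mu_+^N(0,\lambda^+)}.\tag{4.7}$$

By (4.4)–(4.7) and complex conjugation, $\|M_N(a,\lambda)\|\le\exp(C/|\operatorname{Im}\lambda|^2)$ on bounded parts of the domain of $M_N$.

We now use Levinson's log log theorem (see [14, Theorem 2.1]). It states that functions holomorphic in a rectangle and bounded there by $\Phi(\operatorname{Im}\lambda)$, with $\int\ln^+\ln^+\Phi<\infty$, are uniformly bounded on compact subsets. Hence $M_N(a,\cdot)$ converges along a subsequence to a holomorphic matrix $M(\lambda)$ in $\operatorname{Re}\lambda>1$. This matrix is real for real $\lambda$, and $\det M=1$.

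The bounded potential $V$ is in the limit point case. Its Weyl discs shrink to points, so $\mu_\pm^N(a,\lambda)$ converge to the functions $\mu_\pm(\lambda)$ of $V$. By (4.4) and (4.5), for $\eta>0$ the vectors $(1,\mu_\pm)^{\mathsf T}$ are independent eigenvectors of $M$. Call their eigenvalues $r_\pm$.

For fixed $\lambda$, the right side of (4.7) tends to $-1$. By (4.6), $r_\pm^2\to-1$ as $\lambda\to\infty$ along the ray $\arg\lambda=\pi/4$. Thus $(\operatorname{tr}M)^2=r_+^2+r_-^2+2\to0$ along this ray. In particular, the zeros of $(\operatorname{tr}M)^2-4$ are isolated.

**Step 5. Absence of reflection.** Suppose that $|\operatorname{tr}M(\lambda_0)|>2$ for some real $\lambda_0>X^2+1$. On a small interval $J$ around $\lambda_0$, and for large $N$, the matrices $M_N(a,\lambda)$ are as close as we wish to the hyperbolic matrix $M(\lambda_0)$.

Let $(\alpha,\beta)$ be coordinates along its expanding and contracting eigenvectors. These matrices preserve the cone $|\alpha|\ge|\beta|$ and multiply $|\alpha|$ in it by at least $1+c$. Their inverses do the same for the cone $|\beta|\ge|\alpha|$ and the coordinate $|\beta|$.

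The interval $J$ contains at least $cN$ consecutive points $E_k/\rho$. At the middle one, $w_k$ lies in one of the two cones. By (4.3), $|w_k|$ then grows by a factor of at least $ce^{cN}$ towards one end of $J$. This contradicts (4.2).

Therefore $|\operatorname{tr}M|<2$ on $(X^2+1,\infty)$, except at isolated points. Near any non-exceptional point, $M$ has two distinct eigenvectors of the form $(1,\mu)^{\mathsf T}$. They depend holomorphically on $\lambda$ and are complex conjugate for real $\lambda$. For $\operatorname{Im}\lambda>0$ they are $(1,\mu_+)^{\mathsf T}$ and $(1,\mu_-)^{\mathsf T}$. Hence $\mu_+(\lambda+i0)=\overline{\mu_-(\lambda+i0)}$, and $q\in\mathcal M$. ∎

*Proof of (b).* The set of functions that arise as limits in (b) is closed, by a diagonal argument. It is also invariant under real translations. By Lemma 4.2, it suffices to show that it contains all multi-solitons.

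First take an even one, $\theta=\mathcal W(\cosh\kappa_1z,\sinh\kappa_2z,\cosh\kappa_3z,\dots)$. Choose integers $\nu_j\equiv j-1\pmod2$ with $\nu_j/N\to\kappa_j^2$. Choose $N_1\in\{N-1,N\}$ so that $N_1-\nu_l$ is even. For large $N$,

$$K=\{0,\dots,N_1\}\setminus\{N_1-\nu_1,\dots,N_1-\nu_l\}$$

belongs to $\mathcal K_{N_1}\subset\mathcal K_N$. The function $\varphi_j(z/\sqrt\rho)$ has parity $(-1)^{j-1}$ and solves

$$y''=\Big(\frac{2\nu_j+1}\rho+\frac{z^2}{\rho^2}\Big)y.$$

After normalization it tends to $\cosh\kappa_jz$ or $\sinh\kappa_jz$, locally uniformly in $\mathbb C$. By (2.1) and (3.1), with $N_1$ in place of $N$, we get $q_{K,0}\to-2(\ln\theta)''$ in $\Omega$.

Now take a general multi-soliton (4.1). Consider the translated even multi-soliton built from the $2l$ functions

$$\cosh\kappa_j(z+t),\qquad\sinh\big((\kappa_j+\varepsilon_j)(z+t)\big),\qquad\varepsilon_j=2\gamma_je^{-2\kappa_jt},\quad\gamma_j>0.$$

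Normalize the coefficients of the growing exponentials to $1$. Replace the second function of each pair by the difference of the two, divided by $2e^{-2\kappa_jt}$. As $t\to\infty$, the pair tends to

$$e^{\kappa_jz},\qquad\gamma_jze^{\kappa_jz}-e^{-\kappa_jz}.$$

Let $Q(s)=\prod_j(s-\kappa_j)$. The Wronskian of these $2l$ limits is an exponential times the Wronskian of the functions

$$Q(\partial)\big(\gamma_jze^{\kappa_jz}-e^{-\kappa_jz}\big)=\gamma_jQ'(\kappa_j)e^{\kappa_jz}-Q(-\kappa_j)e^{-\kappa_jz}.$$

The ratio of the two coefficients has sign $(-1)^{j-1}$, and its modulus can be prescribed by choosing $\gamma_j$. So we recover (4.1) with arbitrary $c_j>0$. ∎

**Corollary 4.4.** *Both formulas (1.2) hold.*

*Proof.* Suppose that $W_{K_N}(z_N)=0$ and $\sqrt{2N}\,|\operatorname{Im}z_N|\le\pi/2-\varepsilon$ along a sequence $N\to\infty$. With $a_N=\operatorname{Re}z_N$, the functions $q_{K_N,a_N}$ have poles in a fixed compact subset of $\Omega$. This contradicts Theorem 4.3(a).

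Similarly, Theorem 4.3(a) and the bound $|q(0)+1|\le1$ on $\mathcal M$ give $|u_K(a)-a^2|\le(2+o(1))N$, uniformly in $K$ and $a$.

For the opposite inequalities, take $K=\{1,\dots,n\}$ with even $n\in\{N-1,N\}$. Then $W_K(z)$ is proportional to $H_n(iz)$. The smallest positive zero of $H_n$ is asymptotic to $\pi/(2\sqrt{2n})$ [21]. Moreover, $u_K-x^2$ equals $-2n$ at the origin and tends to $2n$ at infinity. ∎

**Remark 4.5.** The compactness argument gives no rate for the convergence in (1.2). The explicit strip in (3.2) is narrower than the optimal one by a factor that is asymptotically at most $\sqrt3$. Sharpness refers to the whole family $\mathcal K_N$, and individual potentials may have a wider strip. For example, the asymptotic formula of [7] for $H_{m,2}$ contains an additional factor of order $\ln m$.

We end with the polynomials considered in [19]. For all $m\ge1$ and even $n\ge2$, every zero of $H_{m,n}$ satisfies

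$$|\operatorname{Im}z|\ge\frac{\pi}{2\sqrt{6m+4n-3}},\qquad\qquad|\operatorname{Im}z|\ge\frac{\pi/2-o(1)}{\sqrt{2(m+n)}}.$$

The second bound holds as $m+n\to\infty$, uniformly in the ratio $m/n$. It is attained asymptotically by $H_{1,n}$, whose potential $u_K$ has the one-soliton $-2/\cosh^2z$ as its local limit at the origin.

## References

[1] Adler V.E., A modification of Crum's method, *Theoret. and Math. Phys.* **101** (1994), 1381–1386.

[2] Bermúdez D., Fernández C. D.J., Supersymmetric quantum mechanics and Painlevé IV equation, *SIGMA* **7** (2011), 025.

[3] Brézin E., Hikami S., Characteristic polynomials of random matrices, *Comm. Math. Phys.* **214** (2000), 111–135.

[4] Buckingham R., Large-degree asymptotics of rational Painlevé-IV functions associated to generalized Hermite polynomials, *Int. Math. Res. Not.* (2020), 5534–5577.

[5] Buckingham R.J., Miller P.D., Large-degree asymptotics of rational Painlevé-IV solutions by the isomonodromy method, *Constr. Approx.* **56** (2022), 233–443.

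[6] Crum M.M., Associated Sturm–Liouville systems, *Quart. J. Math. Oxford* **6** (1955), 121–127.

[7] Felder G., Hemery A.D., Veselov A.P., Zeros of Wronskians of Hermite polynomials and Young diagrams, *Phys. D* **241** (2012), 2131–2137, arXiv:1005.2695.

[8] García-Ferrero M.Á., Gómez-Ullate D., Oscillation theorems for the Wronskian of an arbitrary sequence of eigenfunctions of Schrödinger's equation, *Lett. Math. Phys.* **105** (2015), 551–573, arXiv:1408.0883.

[9] Gómez-Ullate D., Grandati Y., Milson R., Rational extensions of the quantum harmonic oscillator and exceptional Hermite polynomials, *J. Phys. A* **47** (2014), 015203.

[10] Grosu C., Grosu C., The expansion of Wronskian Hermite polynomials in the Hermite basis, arXiv:2006.15534.

[11] Hur I., McBride M., Remling C., The Marchenko representation of reflectionless Jacobi and Schrödinger operators, *Trans. Amer. Math. Soc.* **368** (2016), 1251–1270, arXiv:1401.7704.

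[12] Kotani S., KdV flow on generalized reflectionless potentials, *Zh. Mat. Fiz. Anal. Geom.* **4** (2008), 490–528.

[13] Krein M.G., On a continuous analogue of a Christoffel formula from the theory of orthogonal polynomials, *Dokl. Akad. Nauk SSSR* **113** (1957), 970–973.

[14] Logunov A., On the higher-dimensional harmonic analog of the Levinson log log theorem, arXiv:1407.4934.

[15] Marchenko V.A., *Sturm–Liouville operators and applications*, Birkhäuser, Basel, 1986.

[16] Marchenko V.A., The Cauchy problem for the KdV equation with non-decreasing initial data, in *What is integrability?*, Springer, Berlin, 1991, 273–318.

[17] Masoero D., Roffelsen P., Poles of Painlevé IV rationals and their distribution, *SIGMA* **14** (2018), 002.

[18] Masoero D., Roffelsen P., Roots of generalised Hermite polynomials when both parameters are large, *Nonlinearity* **34** (2021), 1663–1732, arXiv:1907.08552.

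[19] Novokshenov V.Yu., Generalized Hermite polynomials and monodromy-free Schrödinger operators, *SIGMA* **14** (2018), 106, arXiv:1803.06819.

[20] Oblomkov A.A., Monodromy-free Schrödinger operators with quadratically increasing potentials, *Theoret. and Math. Phys.* **121** (1999), 1574–1584.

[21] Szegő G., *Orthogonal polynomials*, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

[22] Ushakov N.G., *Selected topics in characteristic functions*, VSP, Utrecht, 1999.
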